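\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Lipd}{\operatorname{Lip}_d}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\ii}{\mathrm i}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title[Calder\'on commutators and Green's formula]
{Calder\'on-type commutators and Green's formula\\ in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20; Secondary 42B25, 33C52}
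\keywords{Calder\'on-type commutators, Dunkl Riesz transforms, Poisson semigroup,
harmonic majorants, heat truncations}

\begin{document}

\begin{abstract}
Let $T_j$, $\cR_j$, and $\Delta_\kappa$ be the Dunkl operators, Riesz transforms, and Laplacian of a finite
reflection group $G$, and let $b$ be a $G$-invariant Lipschitz function.  Han, Lee, Li, Sawyer, and Wu proved that
$[M_b,(-\Delta_\kappa)^{1/2}]$ and $[M_b,T_i\cR_j]$ are bounded on $L^p$ for $1<p<\infty$, and that the heat
truncations of the second commutator are uniformly bounded on $L^2$ and converge weakly to it.  We give a short
proof of both theorems.  The $L^p$ bounds come from Green's formula and one pointwise inequality, in which the
weight is a $G$-invariant harmonic majorant of the test functions.  The bound for the truncations then comes from
Duhamel's formula.  The argument uses no $T1$ theorem, no Calder\'on--Zygmund theory, no maximal function, and no
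heat-kernel bound.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on \cite{Calderon} proved in 1965 that the commutator of a Lipschitz function with $(-d^2/dx^2)^{1/2}$ is
bounded on $L^p(\R)$ for $1<p<\infty$.  He worked in the upper half-plane and relied on area integrals of
holomorphic functions.  Today the result is usually derived from the $T1$ theorem of David and Journ\'e \cite{DJ}.
Lenzmann and Schikorra \cite{LS,Schikorra} returned to the half-space.  They integrate by parts in the harmonic
extensions of the symbol and of two test functions, and they finish with the classical estimates for square
functions, maximal functions, and Carleson measures.

This paper concerns the corresponding theorem for Dunkl operators \cite{Dunkl}.  Fix a normalized root system
$R\subset\R^N$ with reflection group $G$ and a multiplicity function $\kappa\geq0$.  Let $T_j$, $\Delta_\kappa$,
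$d\omega$, and $\mathbf N$ be the associated Dunkl operators, Laplacian, measure, and homogeneous dimension.  Put
$$
   D=(-\Delta_\kappa)^{1/2},\qquad \cR_j=-T_jD^{-1},\qquad d(x,y)=\min_{\mathsf g\in G}|x-\mathsf gy|.
$$
The symbols belong to the class $\Lipd$ of functions satisfying $|b(x)-b(y)|\leq Ld(x,y)$ for all $x,y$, and
$\|b\|_{\Lipd}$ is the least such $L$.  These are precisely the $G$-invariant Lipschitz functions, and
$\|b\|_{\Lipd}$ is the usual Lipschitz constant.  The functions on which the operators act are not assumed to be
invariant.  We write $M_bf=bf$ and $L^p=L^p(\R^N,d\omega)$, and we define $B_b=[M_b,D]$ on test functions by
\begin{equation}\label{eq:form}
   \langle B_bf,g\rangle=\langle Df,\overline bg\rangle-\langle bf,Dg\rangle,\qquad f,g\in C_c^\infty(\R^N).
\end{equation}

The $L^p$ bounds for $\cR_j$ are due to Amri and Sifi \cite{AS}, and the zero-order commutators $[M_b,\cR_j]$ were
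studied in \cite{HLLW}.  The first-order problem was solved by Han, Lee, Li, Sawyer, and Wu \cite{HLLSW}.  Our
purpose is to give a much shorter proof of their results, which we now state.

\begin{theorem}[{\cite[Theorem~1.1]{HLLSW}}]\label{thm:operator}
Let $b\in\Lipd$, $1\leq i,j\leq N$, and $1<p<\infty$.  Then $B_b$ has a bounded extension to $L^p$.  The form
$$
   \mathfrak c_b^{ij}(f,g)=\langle bT_i\cR_jf,g\rangle-\langle T_i\cR_j(bf),g\rangle,
   \qquad f,g\in C_c^\infty(\R^N),
$$
is represented by exactly one bounded operator on $L^p$, namely
\begin{equation}\label{eq:factor}
   \mathcal C_b^{ij}=-M_{\partial_ib}\cR_j-\cR_iM_{\partial_jb}+\cR_iB_b\cR_j.
\end{equation}
With a constant depending only on $p$, $R$, and $\kappa$,
$$
   \|B_b\|_{L^p\to L^p}+\|\mathcal C_b^{ij}\|_{L^p\to L^p}\leq C_p\|b\|_{\Lipd}.
$$
\end{theorem}

In \cite{HLLSW} the bound for $B_b$ is obtained by verifying the hypotheses of a Dunkl $T1$ theorem.  We obtain it
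directly.  Let $u,v,\beta$ be the Poisson extensions of $f,g,b$.  Because $\beta$ is invariant, the Euclidean
integration by parts remains valid.  It expresses $\langle B_bf,g\rangle$ as an integral of products of $u$, $v$,
and $\nabla\beta$ in which two of the three factors are differentiated once.  For $p\leq2$ we then choose a positive
\emph{invariant} harmonic function $W$ with $|u|\leq W$ and $|v|\leq W^{p-1}$.  Invariance makes the ordinary product
and chain rules available for $W$.  A single computation then controls the energies of $u$, $v$, and $\nabla\beta$
with the weights $W^{p-2}$, $W^{2-p}$, and $W^p$, and the inequality $xy+yz+zx\leq x^2+y^2+z^2$ finishes the proof.
The same energies bound the Riesz transforms, so that result need not be quoted.

The second theorem concerns the heat kernel $h_t(x,y)$ of $H_t=e^{t\Delta_\kappa}$.  For $0<a<B<\infty$ and $f$ in
the space $L_c^\infty$ of bounded compactly supported functions, set
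\begin{equation}\label{eq:trunc}
   C_{a,B}^{ij,b}f(x)=-\frac1{\sqrt\pi}\int_{a^2}^{B^2}\int_{\R^N}
   \bigl(b(x)-b(y)\bigr)T_{i,x}T_{j,x}h_t(x,y)f(y)\,d\omega(y)\frac{dt}{\sqrt t}.
\end{equation}
Let $\mathcal C$ be an open Weyl chamber and $G=\{\mathsf g_1,\ldots,\mathsf g_{|G|}\}$.  The chamber lifting
$Uf=(f\circ\mathsf g_\rho|_{\mathcal C})_\rho$ is a unitary map from $L^2$ onto
$L^2(\mathcal C,d\omega;\ell^2_{|G|})$.

\begin{theorem}[{\cite[Theorem~1.2]{HLLSW}}]\label{thm:heat}
Let $b\in\Lipd$ and $1\leq i,j\leq N$.  The operators \eqref{eq:trunc} extend to $L^2$, and
$$
   \sup_{0<a<B<\infty}\|C_{a,B}^{ij,b}\|_{L^2\to L^2}\leq C\|b\|_{\Lipd}.
$$
As $(a,B)\to(0,\infty)$ in any manner, $C_{a,B}^{ij,b}\to\mathcal C_b^{ij}$ in the weak-operator topology.
Equivalently, $UC_{a,B}^{ij,b}U^{-1}\to U\mathcal C_b^{ij}U^{-1}$ in that topology.
\end{theorem}

The proof in \cite{HLLSW} applies a second $T1$ theorem to each entry of the lifted truncation, after estimates near
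the chamber walls.  We show that the uniform bound is a consequence of the $L^2$ bound for $B_b$ and the spectral
theorem.  For completeness we also recover the description of the kernel.  This is the only place where heat-kernel
bounds are used.  Put
$$
   V(x,y,r)=\max_{z\in\{x,y\}}\omega(B(z,r)),\qquad
   V_{\mathcal C}(x,y,r)=\max_{z\in\{x,y\}}\omega(B(z,r)\cap\mathcal C).
$$

\begin{corollary}[{\cite[Corollary~1.3]{HLLSW}}]\label{cor:kernel}
The integral
$$
   K_b^{ij}(x,y)=-\frac1{\sqrt\pi}\bigl(b(x)-b(y)\bigr)\int_0^\infty T_{i,x}T_{j,x}h_t(x,y)\frac{dt}{\sqrt t}
$$
converges absolutely when $d(x,y)>0$.  On functions with separated supports in $\mathcal C$, the $(\rho,\tau)$ entry
of $U\mathcal C_b^{ij}U^{-1}$ is given by the kernel $\mathbb K(x,y)=K_b^{ij}(\mathsf g_\rho x,\mathsf g_\tau y)$.
For $x,x',y\in\mathcal C$ with $r=|x-y|>0$ and $|x-x'|\leq r/4$,
$$
   |\mathbb K(x,y)|\leq\frac{C\|b\|_{\Lipd}}{V_{\mathcal C}(x,y,r)},\qquad
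   |\mathbb K(x,y)-\mathbb K(x',y)|\leq\frac{|x-x'|}{r}\,\frac{C\|b\|_{\Lipd}}{V_{\mathcal C}(x,y,r)}.
$$
The same regularity holds in $y$, and $C$ does not depend on $\rho$ or $\tau$.
\end{corollary}

Several ingredients have earlier sources.  The factorization \eqref{eq:factor}, and the identification of the heat
limit and its kernel once the uniform bound is known, follow \cite{HLLSW}.  Lemma~\ref{lem:identity} is a Dunkl
version of the integration by parts in \cite[Section~6]{LS} and \cite[Section~3]{Schikorra}.
Lemma~\ref{lem:energy} combines Stein's use of $\Delta u^p$ \cite[Chapter~IV]{Stein} with the Green's formula proof of
Carleson embeddings known as Uchiyama's lemma; see \cite{Knese,PTW}.  The expression $W^{2-p}v^2$ is modelled on the
Bellman function of Nazarov and Treil \cite{NT}.  Bellman functions were applied to paraproducts in \cite{KS}, and to
Dunkl Riesz transforms in \cite{Hejna,DW}, with better constants for $\cR_j$ than ours.  Lemma~\ref{lem:duhamel} is a
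standard estimate for derivations; see \cite[Section~3.2]{BR}.  Our contribution is the use of one invariant majorant
for all three energies, together with the reduction of Theorem~\ref{thm:heat} to the bound for $B_b$.

The paper is arranged in four further sections.  Section~\ref{sec:prelim} contains the product rules and Green
formulas.  Theorem~\ref{thm:operator} is proved in Section~\ref{sec:full}, Theorem~\ref{thm:heat} in
Section~\ref{sec:heat}, and Corollary~\ref{cor:kernel} in Section~\ref{sec:kernel}.

\section{Preliminaries}\label{sec:prelim}

Let $R_+$ be a positive subsystem, with $|\alpha|^2=2$ for all roots.  Then
$$
   d\omega=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)}dx,\qquad
   \mathbf N=N+2\sum_{\alpha\in R_+}\kappa(\alpha).
$$
With $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$ and $\partial_\alpha=\alpha\cdot\nabla$, put
\begin{equation}\label{eq:delta}
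   \delta_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}
   =\int_0^1(\partial_\alpha f)\bigl(x-s\langle\alpha,x\rangle\alpha\bigr)\,ds.
\end{equation}
The Dunkl operators and the Laplacian $\Delta_\kappa=\sum_jT_j^2$ are
\begin{equation}\label{eq:dunkl}
   T_jf=\partial_jf+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\delta_\alpha f,\qquad
   \Delta_\kappa f=\Delta f+2\sum_{\alpha\in R_+}\kappa(\alpha)
   \frac{\partial_\alpha f-\delta_\alpha f}{\langle\alpha,x\rangle}.
\end{equation}
We use the following basic facts from \cite{deJeu,Rosler98,Rosler99}; they are collected in
\cite[Sections~2 and~3]{ADH}.
\begin{itemize}
\item Each $T_j$ is skew-symmetric with respect to $d\omega$ on pairs of smooth functions, one of which has compact
support.
\item The Dunkl transform $\mathcal F$ is unitary on $L^2$, is an automorphism of the Schwartz space, and turns $T_j$
into multiplication by $\ii\xi_j$.  Its inverse has kernel $c_\kappa^{-1}E(x,\ii\xi)$, where
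$T_{j,x}E(x,\ii\xi)=\ii\xi_jE(x,\ii\xi)$ and $|\partial_x^\mu E(x,\ii\xi)|\leq|\xi|^{|\mu|}$.
\item The heat kernel is smooth and positive, and $\int h_t(x,y)\,d\omega(y)=1$.  By subordination, $P_t=e^{-tD}$ is
also given by integration against probability measures.  It commutes with the action of $G$.
\end{itemize}
Thus $D$ and $\cR_j$ have multipliers $|\xi|$ and $-\ii\xi_j/|\xi|$, and $\|Df\|_2^2=\sum_k\|T_kf\|_2^2$.  Since
$C_c^\infty$ is dense in the Schwartz space, it is a core for $D$.  An integral $\int$ with no measure displayed is
taken over $\R^N$ against $d\omega$, and $\iint$ is taken over $\R^N\times(0,\infty)$ against $d\omega\,dt$.

\subsection{Product rules}

On the half-space we write $\dot z=\partial_tz$, $\tn=(\nabla,\partial_t)$, and $\cL=\Delta_\kappa+\partial_t^2$.
Let $\phi$ be smooth and invariant in $x$.  Then $\delta_\alpha(\phi F)=\phi\,\delta_\alpha F$ and
$\delta_\alpha\Phi(\phi)=0$, so \eqref{eq:dunkl} gives the classical rules
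\begin{equation}\label{eq:product}
\begin{gathered}
   T_k(\phi F)=\phi T_kF+F\partial_k\phi,\qquad
   \cL(\phi F)=\phi\cL F+F\cL\phi+2\tn\phi\cdot\tn F,\\
   \cL\Phi(\phi)=\Phi'(\phi)\cL\phi+\Phi''(\phi)|\tn\phi|^2.
\end{gathered}
\end{equation}
The last two also hold with $\Delta_\kappa,\nabla$ in place of $\cL,\tn$.  For any smooth $\R^n$-valued $z$,
invariant or not, \eqref{eq:dunkl} gives
\begin{equation}\label{eq:Gamma}
   \cL|z|^2=2z\cdot\cL z+2\Gamma(z),\qquad
   \Gamma(z):=|\tn z|^2+\sum_{\alpha\in R_+}\kappa(\alpha)|\delta_\alpha z|^2.
\end{equation}
By the Cauchy--Schwarz inequality and the definition of $\mathbf N$,
\begin{equation}\label{eq:CS}
   |T_jz|^2\leq\mathbf N\,\Gamma(z)\quad(n=1),\qquad
   |\dot z|^2+\Big|\sum_{k=1}^NT_kz_k\Big|^2\leq\mathbf N\,\Gamma(z)\quad(n=N).
\end{equation}

\subsection{Poisson extensions and Green formulas}

By a \emph{Poisson extension} we mean a function
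$$
   z(x,t)=P_t\zeta(x)=c_\kappa^{-1}\int e^{-t|\xi|}E(x,\ii\xi)\mathcal F\zeta(\xi)\,d\omega(\xi)
$$
with real $\zeta\in C_c^\infty(\R^N)$, or a vector of such functions.  It is smooth up to $t=0$ and satisfies
$\cL z=0$.  By Plancherel's theorem and dominated convergence, $z$ is a smooth function of $t\geq0$ with values in
$L^2\cap L^\infty$, and $\nabla z$ is one with values in $L^\infty$.  For the same reason,
\begin{equation}\label{eq:decay}
   \|\partial_t^nz\|_2+\|\partial_t^nz\|_\infty=o(t^{-n})\qquad(t\to\infty,\ n\geq0).
\end{equation}
If $\zeta$ is invariant, then so is $z$.  In that case $\partial_kz=T_kz=P_t\partial_k\zeta$, so $\nabla z$ is
again a Poisson extension.

Fix a radial $\chi\in C_c^\infty(\R^{N+1})$ with $0\leq\chi\leq1$, equal to one near the origin and supported in the
unit ball.  Put $\chi_L(x,t)=\chi(x/L,t/L)$.

\begin{lemma}\label{lem:green}
Let $F\geq0$ be smooth on $\R^N\times[0,\infty)$, with $\cL F\geq0$.  Suppose that $\|F(\cdot,t)\|_1$ is bounded and
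tends to zero as $t\to\infty$.  Then $\iint t\,\cL F\leq\int F(\cdot,0)$.
\end{lemma}

\begin{proof}
Integration by parts gives
$$
   \iint t\chi_L\,\cL F=\int\chi_L(\cdot,0)F(\cdot,0)+\iint F\,\cL(t\chi_L).
$$
The function $\cL(t\chi_L)=2\dot\chi_L+t\cL\chi_L$ is $O(1/L)$ and vanishes for $t>L$.  The last term is therefore
at most $CL^{-1}\int_0^L\|F(\cdot,t)\|_1\,dt$, which tends to zero.  Apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:parts}
Let each of $\phi,u,v$ be a scalar Poisson extension or a $t$-derivative of one, and let $\phi$ be invariant.  Then,
for each $t$,
\begin{equation}\label{eq:parts}
   \int\nabla\phi\cdot\nabla(uv)=\int\ddot\phi\,uv,\qquad
   \int\nabla\phi\cdot(u\nabla v-v\nabla u)=\int\phi\,(u\ddot v-v\ddot u).
\end{equation}
\end{lemma}

\begin{proof}
Start from $\int\chi_Lv\,\Delta_\kappa(\phi u)=\int\phi u\,\Delta_\kappa(\chi_Lv)$ and expand both sides by
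\eqref{eq:product}.  Every term has two factors in $L^2$, and its other factors are bounded, so we may let
$L\to\infty$.  Since $\Delta_\kappa=-\partial_t^2$ on $\phi,u,v$, the result is
$$
   2\int v\,\nabla\phi\cdot\nabla u=\int\ddot\phi\,uv-\int\phi\,(u\ddot v-v\ddot u).
$$
Interchange $u$ and $v$, and take the sum and the difference of the two identities.
\end{proof}

\subsection{Approximation of the symbol}

All the operators under study are linear in $b$.  We may and do assume from now on that $b$ is real and
$\|b\|_{\Lipd}\leq1$.  Call such a symbol \emph{regular} if it belongs to $C_c^\infty(\R^N)$.

\begin{lemma}\label{lem:approx}
There are regular symbols $b_n$ with $b_n\to b$ locally uniformly and $\nabla b_n\to\nabla b$ almost everywhere.
For $f\in C_c^\infty(\R^N)$, one has $bf\in\Dom(D)$ and $b_nf\to bf$ in the graph norm of $D$.
\end{lemma}

\begin{proof}
Let $\psi_n(x)=(n-|x|)_+$.  The function $\max\{-\psi_n,\min\{b,\psi_n\}\}$ is invariant, $1$-Lipschitz, and
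compactly supported, and on any fixed ball it equals $b$ for large $n$.  Let $b_n$ be its Euclidean convolution with
a nonnegative radial mollifier of radius $1/n$.  This gives the first assertion.  The second follows because
$T_k(b_nf)=b_nT_kf+f\partial_kb_n$ converges in $L^2$ for every $k$.
\end{proof}

\section{The full-space operator theorem}\label{sec:full}

\subsection{An identity for the half-Laplacian commutator}

\begin{lemma}\label{lem:identity}
Let $b$ be regular, let $f,g\in C_c^\infty(\R^N)$ be real, and let $\beta,u,v$ be the Poisson extensions of $b,f,g$.
Then
\begin{equation}\label{eq:identity}
   \langle B_bf,g\rangle=2\iint t\,\Big[\tn\dot\beta\cdot\bigl(u\tn v-v\tn u\bigr)
   +\nabla\beta\cdot\bigl(\dot u\nabla v-\dot v\nabla u\bigr)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Put
$$
   X=u\dot v-v\dot u,\qquad Y=u\nabla v-v\nabla u,\qquad J(t)=\int\beta X.
$$
At $t=0$ we have $\dot u=-Df$ and $\dot v=-Dg$, so $J(0)=\langle B_bf,g\rangle$.  By \eqref{eq:decay}, $J(t)$ and
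$tJ'(t)$ tend to zero at infinity.  Hence $J(0)=\int_0^\infty tJ''(t)\,dt$.

The second formula in \eqref{eq:parts} says that $\int\phi\dot X=\int\nabla\phi\cdot Y$.  Using it with
$\phi=\beta$ and then with $\phi=\dot\beta$, we find
$$
   J'=\int\bigl(\dot\beta X+\nabla\beta\cdot Y\bigr),\qquad
   J''=\int\bigl(\ddot\beta X+2\nabla\dot\beta\cdot Y+\nabla\beta\cdot\dot Y\bigr).
$$
Now $\dot Y=\nabla X+2(\dot u\nabla v-\dot v\nabla u)$, and the first formula in \eqref{eq:parts} gives
$\int\nabla\beta\cdot\nabla X=\int\ddot\beta X$.  Therefore
$$
   J''=2\int\Big[\ddot\beta X+\nabla\dot\beta\cdot Y+\nabla\beta\cdot(\dot u\nabla v-\dot v\nabla u)\Big],
$$
which is \eqref{eq:identity}.
\end{proof}

\subsection{The weighted energy estimate}

The next lemma is the only estimate needed for Theorem~\ref{thm:operator}.

\begin{lemma}\label{lem:energy}
Let $1<p\leq2$, $-1\leq\theta\leq2$, and $\varepsilon>0$.  Let $m\in C_c^\infty(\R^N)$ be nonnegative and invariant,
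and put $W=\varepsilon+P_tm$.  Suppose that a scalar or vector Poisson extension $z=P_t\zeta$ satisfies
$$
   W^\theta|z|^2\leq W^p.
$$
If the compact set $K$ contains the supports of $m$ and $\zeta$, then
$$
   \iint t\,W^\theta\,\Gamma(z)\leq\frac{15}{p-1}\int_K(\varepsilon+m)^p\,d\omega.
$$
\end{lemma}

\begin{proof}
The function $W$ is invariant, $\cL W=0$, and $\varepsilon\leq W\leq\varepsilon+\|m\|_\infty$.  By
\eqref{eq:product} and \eqref{eq:Gamma},
$$
   \cL(W^\theta|z|^2)=2W^\theta\Gamma(z)+2\theta W^{\theta-1}\tn W\cdot\tn|z|^2
   +\theta(\theta-1)W^{\theta-2}|z|^2|\tn W|^2.
$$
The middle term has absolute value at most $W^\theta|\tn z|^2+4\theta^2W^{\theta-2}|z|^2|\tn W|^2$.  Since
$3\theta^2+\theta\leq14$ and $W^\theta|z|^2\leq W^p$, it follows that
$$
   \cL(W^\theta|z|^2)\geq W^\theta\Gamma(z)-14\,W^{p-2}|\tn W|^2.
$$
On the other hand, $\cL W^p=p(p-1)W^{p-2}|\tn W|^2$.  Consequently,
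$$
   F=W^\theta|z|^2+\frac{14}{p(p-1)}\Big(W^p-\varepsilon^p-p\varepsilon^{p-1}(W-\varepsilon)\Big)
   \qquad\text{satisfies}\qquad \cL F\geq W^\theta\Gamma(z).
$$
By Taylor's formula, $0\leq F\leq C_{\varepsilon,m}\bigl(|z|^2+(P_tm)^2\bigr)$, so Lemma~\ref{lem:green} applies.
Finally, $F(\cdot,0)$ vanishes outside $K$ and is at most $15(p-1)^{-1}(\varepsilon+m)^p$ on $K$.
\end{proof}

\subsection{The \texorpdfstring{$L^p$}{Lp} bounds}

\begin{proposition}\label{prop:Lp}
There is an absolute constant $C_0$ such that, for $1<p<\infty$,
$$
   \|B_b\|_{L^p\to L^p}+\|\cR_j\|_{L^p\to L^p}\leq C_0|G|\sqrt{\mathbf N}\,\max\{p,p'\}.
$$
\end{proposition}

\begin{proof}
It is enough to estimate $\langle B_bf,g\rangle$ and $\langle\cR_jf,g\rangle$ for real $f,g\in C_c^\infty(\R^N)$ with
$\|f\|_p=\|g\|_q=1$, where $q=p'$.  Both forms are antisymmetric, so we may assume that $p\leq2\leq q$.  By
\eqref{eq:form} and Lemma~\ref{lem:approx}, we may also assume that $b$ is regular.

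The function
$$
   m_0(x)=\max_{\mathsf g\in G}\max\bigl\{|f(\mathsf gx)|,\,|g(\mathsf gx)|^{q-1}\bigr\}
$$
is continuous, invariant, and compactly supported.  Since $(q-1)p=q$, we have $\|m_0\|_p^p\leq2|G|$.  Mollifying
radially and adding a small radial bump, we obtain an invariant $m\in C_c^\infty(\R^N)$ with $m\geq m_0$ and
$\|m\|_p^p<3|G|$.  Let $K$ be a closed ball containing the supports of $m$ and $b$, and choose $\varepsilon>0$ so
that $\int_K(\varepsilon+m)^p\,d\omega\leq3|G|$.

Put $W=\varepsilon+P_tm$, and let $u,v,\beta$ be as in Lemma~\ref{lem:identity}.  By Jensen's inequality,
$|v|^{q-1}\leq P_t|g|^{q-1}\leq W$.  Since $(p-1)(q-1)=1$ and $\nabla\beta=P_t\nabla b$, we get
\begin{equation}\label{eq:majorant}
   |u|\leq W,\qquad |v|\leq W^{p-1},\qquad |\nabla\beta|\leq1.
\end{equation}
Thus Lemma~\ref{lem:energy} applies to $(z,\theta)=(u,p-2)$, $(v,2-p)$, and $(\nabla\beta,p)$.  In terms of
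$$
   S_1=W^{\frac p2-1}\Gamma(u)^{\frac12},\qquad S_2=W^{1-\frac p2}\Gamma(v)^{\frac12},\qquad
   S_3=W^{\frac p2}\Gamma(\nabla\beta)^{\frac12},
$$
it gives $\iint t\,S_k^2\leq45q|G|$ for $k=1,2,3$.

Since $\ddot\beta=-\sum_kT_k\partial_k\beta$, the second inequality in \eqref{eq:CS} gives
$|\tn\dot\beta|^2\leq\mathbf N\,\Gamma(\nabla\beta)$.  Also
$|\dot u\nabla v-\dot v\nabla u|\leq|\tn u||\tn v|$.  By \eqref{eq:majorant}, the bracket in \eqref{eq:identity} is
therefore bounded in absolute value by
\begin{align*}
   &\sqrt{\mathbf N}\,\Gamma(\nabla\beta)^{\frac12}\Big(W\,\Gamma(v)^{\frac12}+W^{p-1}\Gamma(u)^{\frac12}\Big)
   +\Gamma(u)^{\frac12}\Gamma(v)^{\frac12}\\
   &\qquad=\sqrt{\mathbf N}\,(S_2S_3+S_1S_3)+S_1S_2\leq\sqrt{\mathbf N}\,(S_1^2+S_2^2+S_3^2).
\end{align*}
Hence $|\langle B_bf,g\rangle|\leq270q|G|\sqrt{\mathbf N}$.

For the Riesz transform, Plancherel's theorem and $\int_0^\infty te^{-2t|\xi|}\,dt=(2|\xi|)^{-2}$ give
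$\langle\cR_jf,g\rangle=4\iint t\,\dot v\,T_ju$.  By \eqref{eq:CS}, $|\dot v\,T_ju|\leq\sqrt{\mathbf N}S_1S_2$, so
$|\langle\cR_jf,g\rangle|\leq180q|G|\sqrt{\mathbf N}$.
\end{proof}

\subsection{The factorization}

\begin{lemma}\label{lem:domain}
If $b$ is regular, then $M_b$ preserves $\Dom(D)$.  On this domain $[M_b,D]=B_b$, and
\begin{equation}\label{eq:DR}
   [M_b,\cR_k]D=M_{\partial_kb}-\cR_kB_b,\qquad D[M_b,\cR_k]=M_{\partial_kb}-B_b\cR_k.
\end{equation}
\end{lemma}

\begin{proof}
On the core $C_c^\infty(\R^N)$ we have $D(bf)=bDf-B_bf$ and $T_k(bf)=bT_kf+f\partial_kb$.  Since $B_b$ is bounded on
$L^2$ and $D$ is closed, $M_b$ preserves $\Dom(D)$ and both identities extend to it.  To obtain \eqref{eq:DR}, take
the commutator of $M_b$ with $\cR_kD=D\cR_k=-T_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
Define $\mathcal C_b^{ij}$ by \eqref{eq:factor}.  Proposition~\ref{prop:Lp} gives all the norm estimates, and the
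resulting operators on different $L^p$ spaces agree on their common domains.  It remains to show that
$\mathcal C_b^{ij}$ represents $\mathfrak c_b^{ij}$; uniqueness is clear from the density of $C_c^\infty(\R^N)$.

If $b$ is regular, then $T_i\cR_j=-\cR_iD\cR_j$ and \eqref{eq:DR} give, on $\Dom(D)$,
$$
   [M_b,T_i\cR_j]=-[M_b,\cR_i]D\cR_j-\cR_iB_b\cR_j-\cR_iD[M_b,\cR_j]=\mathcal C_b^{ij}.
$$
In general, take $b_n$ from Lemma~\ref{lem:approx}.  Then $\mathfrak c_{b_n}^{ij}(f,g)\to\mathfrak c_b^{ij}(f,g)$ for
test functions $f,g$, and $M_{\partial_kb_n}\to M_{\partial_kb}$ strongly on $L^2$.  The operators $B_{b_n}$ are
uniformly bounded on $L^2$ and their forms \eqref{eq:form} converge, so $B_{b_n}\to B_b$ weakly.  Hence
$\mathcal C_{b_n}^{ij}\to\mathcal C_b^{ij}$ weakly, and
$\mathfrak c_b^{ij}(f,g)=\langle\mathcal C_b^{ij}f,g\rangle$.
\end{proof}

\section{The heat truncations}\label{sec:heat}

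In this section $\|\cdot\|$ is the operator norm on $L^2$.

\begin{lemma}\label{lem:duhamel}
Let $b$ be regular, and let $\Psi(\lambda)=\int_\R\psi(\tau)e^{\ii\tau\lambda}\,d\tau$ be a Schwartz function on
$\R$.  Then, for every $s>0$,
$$
   \|[M_b,s^{-1}\Psi(sD)]\|\leq C_\Psi\|B_b\|,\qquad C_\Psi=\int_\R|\tau\psi(\tau)|\,d\tau.
$$
\end{lemma}

\begin{proof}
For $f\in\Dom(D)$, Lemma~\ref{lem:domain} allows us to differentiate $e^{\ii(\tau-r)D}M_be^{\ii rD}f$ in $r$.  This
gives
$$
   [M_b,e^{\ii\tau D}]f=\ii\int_0^\tau e^{\ii(\tau-r)D}B_be^{\ii rD}f\,dr,
$$
so $\|[M_b,e^{\ii\tau D}]\|\leq|\tau|\,\|B_b\|$.  Now use $\Psi(sD)=\int_\R\psi(\tau)e^{\ii s\tau D}\,d\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $\erfc\lambda=\frac2{\sqrt\pi}\int_\lambda^\infty e^{-s^2}\,ds$ and
$\varphi_{a,B}(\lambda)=\erfc(a\lambda)-\erfc(B\lambda)$.  Then $0\leq\varphi_{a,B}\leq1$ on $[0,\infty)$.  Computing
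multipliers, with $t=s^2$, we find
$$
   A_{a,B}:=-\frac1{\sqrt\pi}\int_{a^2}^{B^2}T_iT_jH_t\,\frac{dt}{\sqrt t}
   =T_i\cR_j\,\varphi_{a,B}(D)=-\cR_i\,D\varphi_{a,B}(D)\,\cR_j.
$$
This is a bounded self-adjoint operator on $L^2$.  By \eqref{eq:trunc}, for $f,g\in L_c^\infty$,
\begin{equation}\label{eq:trunc-form}
   \langle C_{a,B}^{ij,b}f,g\rangle=\langle A_{a,B}f,bg\rangle-\langle bf,A_{a,B}g\rangle.
\end{equation}

Suppose first that $b$ is regular, and write $\varphi=\varphi_{a,B}$.  By \eqref{eq:DR}, on $\Dom(D)$,
\begin{align*}
   -[M_b,A_{a,B}]={}&\bigl(M_{\partial_ib}-\cR_iB_b\bigr)\varphi(D)\cR_j+\cR_i[M_b,D\varphi(D)]\cR_j\\
   &+\cR_i\varphi(D)\bigl(M_{\partial_jb}-B_b\cR_j\bigr).
\end{align*}
The first and last terms each have norm at most $1+\|B_b\|$.  For the middle term, fix a Schwartz function $\Psi$ on
$\R$ with $\Psi(\lambda)=\lambda\erfc\lambda$ for $\lambda\geq0$.  Then
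$$
   D\varphi(D)=a^{-1}\Psi(aD)-B^{-1}\Psi(BD),
$$
so by Lemma~\ref{lem:duhamel} the middle term has norm at most $2C_\Psi\|B_b\|$.  With
Proposition~\ref{prop:Lp}, this bounds \eqref{eq:trunc-form} by $C\|f\|_2\|g\|_2$, where $C$ is independent of $a$,
$B$, and $b$.  By Lemma~\ref{lem:approx}, the same bound holds for general $b$.  This proves the uniform estimate.

As $(a,B)\to(0,\infty)$, we have $\varphi_{a,B}(\lambda)\to1$ for every $\lambda>0$.  Hence
$A_{a,B}f\to T_i\cR_jf$ in $L^2$ for $f\in C_c^\infty(\R^N)$.  For test functions $f,g$, the right side of
\eqref{eq:trunc-form} therefore tends to $\mathfrak c_b^{ij}(f,g)=\langle\mathcal C_b^{ij}f,g\rangle$.  The uniform
estimate extends this convergence to all $f,g\in L^2$.  The lifted statement follows because $U$ is unitary.
\end{proof}

\section{The matrix kernel}\label{sec:kernel}

Say that a family $F_t(x,y)$, $t>0$, of smooth functions has \emph{order $n$} if for all multi-indices $\mu,\nu$
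there are $C,c>0$ such that
\begin{equation}\label{eq:order}
   |\partial_x^\mu\partial_y^\nu F_t(x,y)|\leq Ct^{-(n+|\mu|+|\nu|)/2}\,
   \frac{e^{-cd(x,y)^2/t}}{V(x,y,\sqrt t)}.
\end{equation}
We quote two facts from Anker, Dziuba\'nski, and Hejna \cite[Theorem~4.1 and Section~3]{ADH}.  The heat kernel has
order zero, and $\omega(B(x,\lambda r))\leq C\lambda^{\mathbf N}\omega(B(x,r))$ for $\lambda\geq1$.

\begin{lemma}\label{lem:order}
If $F_t$ has order $n$, then $T_{j,x}F_t$ has order $n+1$.
\end{lemma}

\begin{proof}
Only $\delta_\alpha F_t$ needs attention.  Where $|\langle\alpha,x\rangle|\geq\sqrt t$, differentiate the quotient in
\eqref{eq:delta}.  Each power of the denominator contributes at most $t^{-1/2}$, and the right side of
\eqref{eq:order} is unchanged by $x\mapsto\sigma_\alpha x$.  Where $|\langle\alpha,x\rangle|<\sqrt t$, differentiate
the integral in \eqref{eq:delta}.  The points $x'$ occurring there satisfy $|x-x'|\leq\sqrt{2t}$, so
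$V(x',y,\sqrt t)\approx V(x,y,\sqrt t)$ and $d(x',y)^2\geq\frac12d(x,y)^2-2t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
By Lemma~\ref{lem:order}, $T_{i,x}T_{j,x}h_t$ has order two.  Let $r=d(x,y)>0$.  Since
$V(x,y,r)\leq C(1+r/\sqrt t)^{\mathbf N}V(x,y,\sqrt t)$, the substitution $t=r^2s$ gives
\begin{equation}\label{eq:k}
   \int_0^\infty|\partial_x^\mu\partial_y^\nu T_{i,x}T_{j,x}h_t(x,y)|\frac{dt}{\sqrt t}
   \leq\frac{C}{r^{1+|\mu|+|\nu|}V(x,y,r)},\qquad |\mu|+|\nu|\leq1.
\end{equation}
This proves absolute convergence.  Write $K_b^{ij}(x,y)=(b(x)-b(y))k(x,y)$.  Since $|b(x)-b(y)|\leq r$, we get
$|K_b^{ij}(x,y)|\leq C/V(x,y,r)$.  If $|x-x'|\leq r/4$, the orbit distance to $y$ and the corresponding volume stay
comparable to $r$ and $V(x,y,r)$ along the segment from $x$ to $x'$.  By \eqref{eq:k} and the mean value theorem,
$$
   |K_b^{ij}(x,y)-K_b^{ij}(x',y)|\leq|x-x'|\,|k(x,y)|+2r\,|k(x,y)-k(x',y)|\leq\frac{C|x-x'|}{rV(x,y,r)}.
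$$
The second variable is handled in the same way.

Suppose that $f,g\in L_c^\infty$ and that $d$ is bounded below on $\supp g\times\supp f$.  The right side of
\eqref{eq:k} is bounded on this set.  Dominated convergence in \eqref{eq:trunc} and Theorem~\ref{thm:heat} give
\begin{equation}\label{eq:assoc}
   \langle\mathcal C_b^{ij}f,g\rangle
   =\int_{\R^N}\int_{\R^N}K_b^{ij}(x,y)f(y)\overline{g(x)}\,d\omega(y)\,d\omega(x).
\end{equation}

Finally, let $x,y\in\overline{\mathcal C}$.  For $\mathsf g\in G$, the vector $y-\mathsf gy$ is a nonnegative
combination of the simple roots of $\mathcal C$ \cite[Section~1.12]{Humphreys}, so
$\langle x,\mathsf gy\rangle\leq\langle x,y\rangle$.  Thus
$$
   d(\mathsf g_\rho x,\mathsf g_\tau y)=|x-y|,\qquad
   V(\mathsf g_\rho x,\mathsf g_\tau y,r)=V(x,y,r)\geq V_{\mathcal C}(x,y,r).
$$
The estimates for $K_b^{ij}$ now become the stated estimates for $\mathbb K$.  Formula \eqref{eq:assoc}, with $f$
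supported in $\mathsf g_\tau\overline{\mathcal C}$ and $g$ in $\mathsf g_\rho\overline{\mathcal C}$, identifies
$\mathbb K$ as the kernel of the $(\rho,\tau)$ entry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} B.~Amri and M.~Sifi, \emph{Riesz transforms for Dunkl transform}, Ann. Math. Blaise Pascal
\textbf{19} (2012), 247--262.

\bibitem{ADH} J.-Ph.~Anker, J.~Dziuba\'nski, and A.~Hejna, \emph{Harmonic functions, conjugate harmonic functions
and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. \textbf{25} (2019), 2356--2418;
arXiv:1802.06607.

\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1},
2nd ed., Springer, 1987.

\bibitem{Calderon} A.~P.~Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci.
U.S.A. \textbf{53} (1965), 1092--1099.

\bibitem{DJ} G.~David and J.-L.~Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund
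operators}, Ann. of Math. (2) \textbf{120} (1984), 371--397.

\bibitem{DW} F.~D'Emilio and B.~D.~Wick, \emph{Martingale transforms and compensated Bellman estimates for Dunkl
Riesz transforms}, arXiv:2609.12117.

\bibitem{Dunkl} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer.
Math. Soc. \textbf{311} (1989), 167--183.

\bibitem{HLLSW} Y.~Han, M.-Y.~Lee, J.~Li, E.~Sawyer, and L.~Wu, \emph{Calder\'on-type commutators and chamber
lifting in the Dunkl setting}, arXiv:2605.25808.

\bibitem{HLLW} Y.~Han, M.-Y.~Lee, J.~Li, and B.~D.~Wick, \emph{Riesz transforms and commutators in the Dunkl
setting}, Anal. Math. Phys. \textbf{14} (2024).

\bibitem{Hejna} A.~Hejna, \emph{Dimension-free $L^p$ estimates for vectors of Riesz transforms in the rational
Dunkl setting}, arXiv:2110.15735.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

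\bibitem{deJeu} M.~F.~E.~de Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993), 147--162.

\bibitem{Knese} G.~Knese, \emph{Uchiyama's lemma and the John--Nirenberg inequality}, arXiv:1201.5354.

\bibitem{KS} V.~Kova\v c and K.~A.~\v Skreb, \emph{Bellman functions and $L^p$ estimates for paraproducts},
arXiv:1609.02895.

\bibitem{LS} E.~Lenzmann and A.~Schikorra, \emph{Sharp commutator estimates via harmonic extensions}, Nonlinear
Anal. \textbf{193} (2020), 111375; arXiv:1609.08547.

\bibitem{NT} F.~Nazarov and S.~Treil, \emph{The hunt for a Bellman function: applications to estimates for singular
integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz \textbf{8} (1996), no.~5,
32--162.

\bibitem{PTW} S.~Petermichl, S.~Treil, and B.~D.~Wick, \emph{Carleson potentials and the reproducing kernel thesis
for embedding theorems}, Illinois J. Math. \textbf{51} (2007), 1249--1263.

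\bibitem{Rosler98} M.~R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators},
Comm. Math. Phys. \textbf{192} (1998), 519--542.

\bibitem{Rosler99} M.~R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. \textbf{98}
(1999), 445--463.

\bibitem{Schikorra} A.~Schikorra, \emph{Three examples of sharp commutator estimates via harmonic extensions},
arXiv:1902.08778.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton
University Press, 1970.

\end{thebibliography}

\end{document}
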